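\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\capa}{cap}

\title{Counting in the Hardcore Model on Random\\ Regular Bipartite Graphs without Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kocurek, Oveis Gharan and Tjowasi proved that the hardcore partition function of a random $\Delta$-regular bipartite graph has an FPRAS for $\lambda\lesssim 1/\sqrt{\Delta}$. We give a short elementary proof, which yields a deterministic algorithm for all $\lambda\le 1/100$. We write the number of independent sets with prescribed sizes on the two sides as the value of a polynomial, show by a second moment bound that its coefficients decay geometrically, and add up the first logarithmically many terms. The proof needs no mixing theorem, no bound on the eigenvalues of the graph, and no zero-free region.
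\end{abstract}

\section{Introduction}

The \textbf{permanent} of a matrix $M\in\C^{N\times N}$ is $\per M=\sum_{\pi}\prod_{i=1}^N M_{i,\pi(i)}$, where $\pi$ ranges over the permutations of $[N]$. Thus $\per(M)/N!$ is the expectation of a product over a random perfect matching. Moments of partition functions on random regular bipartite graphs are averages of such quantities, with $M$ of bounded rank. We control them by the following consequence of the AM--GM inequality, proved in Section~\ref{sec:linalg}. Here $\|M\|$ is the spectral norm.

\begin{lemma}\label{lem:per}
If $M\in\C^{N\times N}$ has rank at most $r$, then
\[
\frac{|\per M|}{N!}\le\binom{N+r-1}{r-1}\left(\frac{\|M\|}{N}\right)^{N}.
\]
\end{lemma}

\paragraph{Hardcore Model.}
Let $\calI(G)$ be the family of independent sets of a graph $G$. The hardcore model at fugacity $\lambda>0$ gives $I\in\calI(G)$ probability $\lambda^{|I|}/Z_G(\lambda)$, where $Z_G(\lambda)=\sum_{I\in\calI(G)}\lambda^{|I|}$. On graphs of maximum degree $\Delta$, approximating $Z_G(\lambda)$ is easy below the uniqueness threshold $\lambda_c(\Delta)\sim e/\Delta$ \cite{Wei06} and NP-hard above it \cite{Sly10,SS12}. For bipartite graphs the complexity above $\lambda_c(\Delta)$ is open, and local Markov chains are slow even on random instances \cite{DFJ02,MWW09}. Kocurek, Oveis Gharan and Tjowasi showed that random instances are nevertheless tractable.

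\begin{theorem}[\cite{KOT26}]\label{thm:KOT}
There is a constant $c>0$ such that, with high probability over a random $\Delta$-regular bipartite graph $G$, the function $Z_G(\lambda)$ has an FPRAS for $\lambda\le c/\sqrt{\Delta}$.
\end{theorem}

We prove a stronger statement using only three textbook facts: the pairing model, Hoeffding's inequality and Wick's formula.

\subsection{Main results}

Throughout, $\Delta\ge3$ is fixed, $G=(X,Y,E)$ is $\Delta$-regular with $|X|=|Y|=n$, and $N=\Delta n=|E|$.

\begin{theorem}[Main]\label{thm:main}
For every $\Delta\ge3$ there is a deterministic algorithm which, with high probability over a random $\Delta$-regular bipartite graph $G$, is an FPTAS for $Z_G(\lambda)$ simultaneously for all $0<\lambda\le 1/100$.
\end{theorem}

This gives Theorem~\ref{thm:KOT} with $c=1/100$ for every degree, and with any prescribed $c$ once $\Delta\ge10^4c^2$. For large $\Delta$, Jenssen, Keevash and Perkins \cite[Theorem 2]{JKP20} give an FPTAS on almost every such graph when $\lambda\ge C\log^2\Delta/\Delta$, with $C$ an absolute constant. The all-fugacity corollary of \cite{KOT26} therefore becomes deterministic too.

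\begin{corollary}
Fix a sufficiently large $\Delta$ and any $\lambda>0$. With high probability over a random $\Delta$-regular bipartite graph $G$, there is an FPTAS for $Z_G(\lambda)$.
\end{corollary}

As in \cite{KOT26}, we sort independent sets by their sizes on the two sides.

\begin{definition}[Admissible slice]
For $0\le a,b\le n$, the slice $(a,b)$ is
\[
\calI_{a,b}=\{I\in\calI(G): |I\cap X|=a,\ |I\cap Y|=b\}.
\]
Write $\alpha=a/n$, $\beta=b/n$, $\gamma=1-\alpha-\beta$ and $\rho=\sqrt{\alpha\beta}$. The slice is \emph{admissible} if
\[
\alpha,\beta\le 1/50\qquad\text{and}\qquad \Delta\rho\le3 .
\]
\end{definition}

\begin{definition}[Slice polynomial]
For an admissible slice, let $S\in\binom Xa$ and $T\in\binom Yb$ be uniform and independent, and define
\[
P_{a,b}(z)=\E_{S,T}\prod_{xy\in E}\Bigl(1-z\,(\one_S(x)-\alpha)(\one_T(y)-\beta)\Bigr)=\sum_{j\ge0}c_j(a,b)\,z^j .
\]
We also use the following numbers, which do not depend on the edges of $G$:
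\[
z_{a,b}=\frac1{(1-\alpha)(1-\beta)},\qquad
\kappa=\frac{(1-\alpha)^{1-\alpha}(1-\beta)^{1-\beta}}{\gamma^{\gamma}},\qquad
W_{a,b}=\lambda^{a+b}\binom na\binom nb\kappa^{N}.
\]
\end{definition}

The main estimate is that the coefficients of the slice polynomial decay.

\begin{theorem}\label{thm:decay}
With high probability over a random $\Delta$-regular bipartite graph, $|c_j(a,b)|\le n^4\,(1.1)^{-j}$ for all admissible $(a,b)$ and all $j\ge0$.
\end{theorem}

The next statement holds for every graph. It shows that an additive approximation of $P_{a,b}(z_{a,b})$ is all we need. Its second half is a case of Ruozzi's Bethe lower bound \cite{Ruo12}, for which we include a direct proof.

\begin{theorem}\label{thm:weight}
For every $\Delta$-regular bipartite graph $G$, every $\lambda>0$ and every admissible $(a,b)$,
\[
\lambda^{a+b}|\calI_{a,b}|=W_{a,b}\,P_{a,b}(z_{a,b})\qquad\text{and}\qquad W_{a,b}\le Z_G(\lambda).
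\]
\end{theorem}

\subsection{Related work and discussion}

\paragraph{Earlier Proofs.}
The proof in \cite{KOT26} applies the trickle-down theorem to two families of simplicial complexes. It relies on concentration of the neighborhood sizes of all vertex sets, and ends with a reduction from counting to sampling. The simplest later proof we know is by Narang and Perkins \cite{NP26}. They write the model as a discrete Gaussian mixture of quadratically tilted models and verify for each one the mixing criterion of \cite{CCCYZ25}, which now has a short proof \cite{GJMPPS26}. They then truncate the mixture and count by simulated annealing. To reach $\lambda\approx1/\sqrt\Delta$, both proofs import the theorem that the random graph has second eigenvalue $O(\sqrt\Delta)$ \cite{Fri08,BDH22}.

Our argument removes the eigenvalue theorem, the mixing theorem and the reduction to sampling. The scale $1/\sqrt\Delta$ disappears with the eigenvalue theorem. The earlier proofs do give some things that ours does not. Both produce samplers, and the guarantee of \cite{NP26} can be checked on a given graph. Their range $\lambda<1/(2\sqrt{\Delta-1})$ is also wider than ours when $\Delta\le2500$. We have not optimized our constants, and the exponent in our running time depends on $\Delta$.

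\paragraph{Origins of the Method.}
Summing over slices, discarding negligible ones and using exhaustive search at exponentially small error all follow \cite{KOT26}. The first moment of a slice goes back to \cite{DFJ02,MWW09}. The centered edge factors in $P_{a,b}$ are those of the loop series \cite{CC06}, which we average over a slice instead of a product measure.

Second moments at complex parameters were used for approximate counting by Bencs, Huang, Lee, Liu and Regts \cite{BHLLR25}, and on non-bipartite random regular graphs in \cite{BHLLR26,CWZ26}. Those papers find zero-free regions and apply Barvinok's interpolation \cite{Bar16}. We need no information about zeros, because we truncate the polynomial itself, in the spirit of \cite{ALR87,HLMM26} for the Sherrington--Kirkpatrick model. For deterministic algorithms for the Potts model on random regular bipartite graphs, see \cite{LLY26}.

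Three of our tools are adaptations of known arguments. Bounding permanents by Wick's formula and AM--GM is as in \cite{AGOS17,HN24}. Our proof of Ruozzi's bound is a capacity induction in the style of \cite{AO17,SV17}. Computing coefficients from connected subgraphs is the method of Patel and Regts \cite{PR17}. Our contribution is Theorem~\ref{thm:decay} and its combination with these tools.

\subsection{Proof overview}

\paragraph{Part (i): Overview of Theorem~\ref{thm:decay}.}
It suffices to bound $\E|P_{a,b}(z)|^2$ by a polynomial in $n$ on the circle $|z|=1.1$. This moment is an average, over two pairs $(S,T)$ and $(S',T')$, of permanents of matrices of rank at most four. Since the sizes are fixed, the vectors $\one_S-\alpha$ and $\one_T-\beta$ are exactly orthogonal to the constants. As a result, the normalized matrix has norm at most $1$ plus a term quadratic in the fluctuations of $|S\cap S'|$ and $|T\cap T'|$. When $\Delta\rho\le3$, Hoeffding's inequality pays for this term.

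\paragraph{Part (ii): From slices to Theorem~\ref{thm:main}.}
Two more lemmas complete the algorithm. The first says that only admissible slices matter, and the second that low-order coefficients are easy to compute.

\begin{lemma}\label{lem:discard}
Let $\delta=1/(2000\Delta)$. With high probability over a random $\Delta$-regular bipartite graph, for all $0<\lambda\le1/100$,
\[
\sum_{(a,b)\text{ not admissible}}\lambda^{a+b}|\calI_{a,b}|\le 2^{-\delta n}Z_G(\lambda).
\]
\end{lemma}

\begin{lemma}\label{lem:compute}
Given $G$, an admissible $(a,b)$ and $m\ge1$, the coefficients $c_0(a,b),\dots,c_m(a,b)$ can be computed exactly in time $n^{O(1)}\Delta^{O(m)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $G$ satisfies the conclusions of Theorem~\ref{thm:decay} and Lemma~\ref{lem:discard}, and let $\varepsilon\in(0,1)$ be the required relative error. If $\varepsilon/2<2^{-\delta n}$, compute $Z_G(\lambda)$ by going through all $4^n\le(2/\varepsilon)^{2/\delta}$ vertex sets. Otherwise, set $m=\lceil20\ln(40n^6/\varepsilon)\rceil$ and output
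\[
\hat Z=\sum_{(a,b)\text{ admissible}}W_{a,b}\sum_{j=0}^m c_j(a,b)\,z_{a,b}^{\,j}.
\]
Each $\kappa^N$ is a rational number of polynomial bit length. So by Lemma~\ref{lem:compute}, this takes polynomial time.

We have $z_{a,b}/1.1\le(50/49)^2/1.1<0.95$. By Theorem~\ref{thm:decay}, each inner sum differs from $P_{a,b}(z_{a,b})$ by at most
\[
n^4\sum_{j>m}0.95^j\le20n^4e^{-m/20}\le\frac{\varepsilon}{2n^2}.
\]
There are at most $n^2$ admissible slices. By Theorem~\ref{thm:weight}, $\hat Z$ is therefore within $\frac\varepsilon2Z_G(\lambda)$ of their total weight. The other slices weigh at most $\frac\varepsilon2Z_G(\lambda)$ by Lemma~\ref{lem:discard}.
\end{proof}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} states the three standard facts and proves Lemma~\ref{lem:per}. Sections~\ref{sec:discard} to~\ref{sec:compute} prove Lemma~\ref{lem:discard}, Theorem~\ref{thm:decay}, Theorem~\ref{thm:weight} and Lemma~\ref{lem:compute}, in that order. These four sections are independent of each other.

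\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

``With high probability'' means with probability tending to $1$ as $n\to\infty$. An FPTAS takes $G$ and rationals $\lambda>0$ and $\varepsilon\in(0,1)$, and deterministically returns $\hat Z$ with $|\hat Z-Z_G(\lambda)|\le\varepsilon Z_G(\lambda)$, in time polynomial in $1/\varepsilon$ and the input length. An FPRAS may use randomness and fail with small probability, so every FPTAS is an FPRAS. We write $\one$ for the all-ones vector and $f\circ f'$ for the entrywise product of two vectors.

If $ab=0$, then $P_{a,b}=1$, $\kappa=1$ and $W_{a,b}=\lambda^{a+b}|\calI_{a,b}|$, so all our claims about that slice are immediate. We assume $a,b\ge1$ in Sections~\ref{sec:decay} to~\ref{sec:compute}.

\subsection{Graph theory and probability}

In the \emph{pairing model}, each vertex has $\Delta$ half-edges, and the half-edges on each side are numbered by $[N]$. A uniform permutation $\pi$ of $[N]$ joins half-edge $i$ of $X$ to half-edge $\pi(i)$ of $Y$. Products over $E$ count parallel edges with multiplicity.

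\begin{fact}[see \cite{Wor99}]\label{fact:pairing}
For fixed $\Delta$, a property that holds with high probability in the pairing model also holds with high probability for a uniformly random simple $\Delta$-regular bipartite graph.
\end{fact}

\begin{fact}[Hoeffding \cite{Hoe63}]\label{fact:hoeffding}
Let $\xi$ be a binomial or hypergeometric random variable with $k$ draws. For $t\ge0$, each of $\Pr[\xi\ge\E\xi+t]$ and $\Pr[\xi\le\E\xi-t]$ is at most $e^{-2t^2/k}$.
\end{fact}

\subsection{Linear algebra}\label{sec:linalg}

\begin{fact}[Wick's formula, see \cite{Jan97}]\label{fact:wick}
Let $w\in\C^r$ have independent standard complex Gaussian entries, so that $\E|w_i|^2=1$. For all $A,B\in\C^{N\times r}$,
\[
\per(AB^*)=\E\prod_{i=1}^N(Aw)_i\,\overline{(Bw)_i}.
\]
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:per}]
The singular value decomposition gives $M=AB^*$ with $A,B\in\C^{N\times r}$ and $\|A\|^2=\|B\|^2=\|M\|$. By AM--GM,
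\[
\prod_i|(Aw)_i|\le\bigl(\|Aw\|^2/N\bigr)^{N/2}\le\bigl(\|M\|/N\bigr)^{N/2}\|w\|^N,
\]
and likewise for $B$. Fact~\ref{fact:wick} now gives $|\per M|\le(\|M\|/N)^N\,\E\|w\|^{2N}$. Since $\|w\|^2$ has the Gamma$(r,1)$ distribution, $\E\|w\|^{2N}=(N+r-1)!/(r-1)!$.
\end{proof}

\section{Negligible Slices in Random Regular Bipartite Graphs}\label{sec:discard}

We treat the two ways in which a slice can fail to be admissible.

\begin{proof}[Proof of Lemma~\ref{lem:discard}]
Let $I$ be drawn from the hardcore model. Given $I\cap Y$, each vertex of $X$ with no neighbor in $I\cap Y$ joins $I$ independently with probability $\lambda/(1+\lambda)\le1/100$. So $|I\cap X|$ is stochastically dominated by $\mathrm{Bin}(n,1/100)$, and the same holds for $|I\cap Y|$. By Fact~\ref{fact:hoeffding}, the slices with $\max(\alpha,\beta)>1/50$ weigh at most $2e^{-n/5000}Z_G(\lambda)$ in total.

Now suppose that $\alpha,\beta\le1/50$ and $\Delta\rho>3$. In the pairing model, given sets $S\in\binom Xa$ and $T\in\binom Yb$ span no edge with probability
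\[
\prod_{i=0}^{\Delta b-1}\left(1-\frac{\Delta a}{N-i}\right)\le\frac{\binom{n-a}{b}}{\binom nb}\,e^{-(\Delta-1)\rho^2n}.
\]
Indeed, the factors with $\Delta\mid i$ multiply to the ratio of binomials, and each of the other $(\Delta-1)b$ factors is at most $e^{-\alpha}$. Next, $\binom na\binom{n-a}b=\binom n{a+b}\binom{a+b}a$, and
\[
\binom{a+b}{a}=\sum_i\binom ai\binom bi\le\sum_i\frac{(ab)^i}{(i!)^2}\le e^{2\sqrt{ab}}=e^{2\rho n}.
\]
Using $3/\Delta<\rho\le1/50$, we obtain
\[
\E|\calI_{a,b}|\le\binom n{a+b}e^{-\rho n(\Delta\rho-2-\rho)}\le\binom n{a+b}e^{-2n/\Delta}.
\]
By Markov's inequality, a union bound and Fact~\ref{fact:pairing}, with high probability all these slices satisfy $|\calI_{a,b}|\le\binom n{a+b}e^{-n/\Delta}$. Every subset of $X$ is independent, so $\lambda^{a+b}\binom n{a+b}\le Z_G(\lambda)$. Hence these slices weigh at most $n^2e^{-n/\Delta}Z_G(\lambda)$ in total. Finally, $2e^{-n/5000}+n^2e^{-n/\Delta}\le2^{-\delta n}$ for large $n$.
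\end{proof}

\section{Coefficient Decay in the Slice Polynomial}\label{sec:decay}

Put $R=1.1$. Theorem~\ref{thm:decay} comes from the following bound.

\begin{lemma}[Second Moment of the Slice Polynomial]\label{lem:second}
In the pairing model, for every admissible $(a,b)$ and every $z\in\C$ with $|z|=R$,
\[
\E|P_{a,b}(z)|^2\le\binom{N+3}{3}(a+1)(b+1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By Parseval's identity, $\sum_jc_j(a,b)^2R^{2j}$ is the average of $|P_{a,b}(z)|^2$ over $|z|=R$. By Lemma~\ref{lem:second}, the sum of this quantity over all admissible slices has expectation $O(\Delta^3n^7)$. By Markov's inequality and Fact~\ref{fact:pairing}, the sum is at most $n^8$ with high probability, and then so is each term $c_j(a,b)^2R^{2j}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $(S',T')$ be an independent copy of $(S,T)$. Define $f\in\mathbb R^N$ by $f_i=\one_S(x)-\alpha$, where $x\in X$ is the vertex of half-edge $i$. Define $f'$ from $S'$ in the same way, and $g,g'$ from $T,T'$ with $\beta$ in place of $\alpha$. Averaging over the pairing first gives
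\begin{equation}\label{eq:moment}
\E|P_{a,b}(z)|^2=\E_{S,S',T,T'}\,\frac{\per M}{N!},\qquad M_{ij}=(1-zf_ig_j)(1-\bar zf'_ig'_j).
\end{equation}
Expanding the product shows that $M$ has rank at most $4$.

To bound $\|M\|$, introduce the normalized overlaps
\[
p=\frac{|S\cap S'|-\alpha a}{n\sqrt\alpha},\qquad q=\frac{|T\cap T'|-\beta b}{n\sqrt\beta},\qquad s=\sqrt{p^2+q^2}.
\]
Then $f\circ f'=\sqrt\alpha\,p\,\one+\tilde f$ and $g\circ g'=\sqrt\beta\,q\,\one+\tilde g$ with $\tilde f,\tilde g\perp\one$. Hence
\[
M=(1+R^2\rho pq)\,\one\one^\top+R^2\sqrt\alpha\,p\,\one\tilde g^\top+R^2\sqrt\beta\,q\,\tilde f\one^\top
+\bigl(R^2\tilde f\tilde g^\top-zfg^\top-\bar zf'g'^{\top}\bigr).
\]
The vectors $f,f',\tilde f$ are orthogonal to $\one$. They have norm at most $\sqrt{\alpha N}$, because $\|f\|^2=\|f'\|^2=\alpha(1-\alpha)N$ and $\|\tilde f\|\le\|f\circ f'\|\le\|f\|$. The same holds for $g,g',\tilde g$ with $\beta$ in place of $\alpha$. So the four displayed terms are the blocks of $M$ with respect to $\C\one\oplus\one^\perp$, and their norms divided by $N$ are at most
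\[
1+\tfrac12R^2\rho s^2,\qquad R^2\rho s,\qquad R^2\rho s,\qquad (R^2+2R)\rho\le\tfrac12 .
\]
It follows that
\[
\frac{\|M\|}N\le\left\|\begin{pmatrix}1+\frac12R^2\rho s^2&R^2\rho s\\ R^2\rho s&\frac12\end{pmatrix}\right\|
\le1+\Bigl(\tfrac12R^2+2R^4\rho\Bigr)\rho s^2\le1+\tfrac23\rho s^2 .
\]
The middle step bounds the cross term of the quadratic form by $2R^2\rho s\,uv\le2R^4\rho^2s^2u^2+v^2/2$. The last step uses $\rho\le1/50$, which gives $\frac12R^2+2R^4\rho<0.664$.

Since $N\rho\le3n$, we conclude that $(\|M\|/N)^N\le e^{2n(p^2+q^2)}$. As $p$ and $q$ are independent, \eqref{eq:moment} and Lemma~\ref{lem:per} give
\[
\E|P_{a,b}(z)|^2\le\binom{N+3}3\,\E e^{2np^2}\,\E e^{2nq^2}.
\]
The overlap $|S\cap S'|$ is hypergeometric with $a$ draws and mean $\alpha a$. By Fact~\ref{fact:hoeffding}, each value of $p$ has probability at most $\exp(-2(n\sqrt\alpha\,p)^2/a)=e^{-2np^2}$. There are $a+1$ values, so $\E e^{2np^2}\le a+1$. In the same way $\E e^{2nq^2}\le b+1$.
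\end{proof}

\section{Normalization of the Slice Polynomial}\label{sec:weight}

We prove the inequality in Theorem~\ref{thm:weight} by inserting the edges of $G$ one at a time. For $F\subseteq E$ and positive vertex weights $\ell=(\ell_v)_{v\in X\cup Y}$, let $Z_F(\ell)$ be the sum of $\prod_{v\in I}\ell_v$ over the independent sets $I$ of $(X,Y,F)$. Define
\[
\omega(\ell)=\prod_{x\in X}\ell_x^{\alpha}\prod_{y\in Y}\ell_y^{\beta},\qquad \capa(F)=\inf_\ell\frac{Z_F(\ell)}{\omega(\ell)} .
\]

\begin{lemma}[Cost of One Edge]\label{lem:edge}
If $xy\in E\setminus F$, then $\capa(F\cup\{xy\})\ge\kappa\cdot\capa(F)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
At $z=z_{a,b}$, the factor of an edge $xy$ in $P_{a,b}$ equals
\[
0,\qquad\frac1{1-\beta},\qquad\frac1{1-\alpha},\qquad\frac{\gamma}{(1-\alpha)(1-\beta)}
\]
when $S\cup T$ contains both ends, only $x$, only $y$, or neither end, respectively. So the product vanishes unless $S\cup T$ is independent. If it is independent, then by regularity the last three cases occur $\alpha N$, $\beta N$ and $\gamma N$ times, and the product is $\kappa^{-N}$. This proves the identity.

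By AM--GM, $\prod_{x\in X}(1+\ell_x)\ge\sum_{S\in\binom Xa}\prod_{x\in S}\ell_x\ge\binom na\prod_{x\in X}\ell_x^\alpha$, and similarly for $Y$. Thus $\capa(\varnothing)\ge\binom na\binom nb$. Taking all weights equal to $\lambda$ and applying Lemma~\ref{lem:edge} $N$ times,
\[
Z_G(\lambda)\ge\lambda^{a+b}\capa(E)\ge\lambda^{a+b}\kappa^N\capa(\varnothing)\ge W_{a,b}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Fix $\ell$ and write $Z_F(\ell)=Z_{00}+Z_{10}+Z_{01}+Z_{11}$, where the indices record whether $x\in I$ and whether $y\in I$. We first recall why
\begin{equation}\label{eq:corr}
Z_{11}Z_{00}\le Z_{10}Z_{01}.
\end{equation}
Let $I,J$ be independent in $(X,Y,F)$, with $x,y\in I$ and $x,y\notin J$. Paths in the subgraph induced on $I\triangle J$ alternate between $I$ and $J$, so a path from $x$ to $y$ would have even length. This is impossible because $x\in X$ and $y\in Y$. Exchanging $I$ and $J$ on the component of $x$ therefore yields one independent set containing $y$ but not $x$, and one containing $x$ but not $y$. The exchange preserves $I\triangle J$, so it is injective. It also preserves the product of the two weights, which proves \eqref{eq:corr}.

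Let $A=Z_{10}/Z_{00}$ and $B=Z_{01}/Z_{00}$. Obtain $\ell'$ from $\ell$ by multiplying $\ell_x$ by $u=\frac{\alpha}{(1-\alpha)A}$ and $\ell_y$ by $v=\frac{\beta}{(1-\beta)B}$. By \eqref{eq:corr},
\[
\capa(F)\,\omega(\ell)\,u^\alpha v^\beta\le Z_F(\ell')\le Z_{00}(1+uA)(1+vB)=\frac{Z_{00}}{(1-\alpha)(1-\beta)} .
\]
Applying AM--GM with weights $\gamma,\alpha,\beta$, and then this inequality, we get
\[
Z_{F\cup\{xy\}}(\ell)=Z_{00}(1+A+B)\ge Z_{00}\,\gamma^{-\gamma}\Bigl(\frac A\alpha\Bigr)^{\alpha}\Bigl(\frac B\beta\Bigr)^{\beta}\ge\kappa\cdot\capa(F)\,\omega(\ell).\qedhere
\]
\end{proof}

\section{Low-order Coefficients of the Slice Polynomial}\label{sec:compute}

We replace the slice by a product measure with symbolic densities, under which disjoint components factor.

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
Keep $\alpha$ and $\beta$ fixed. Let $S$ contain each vertex of $X$ with probability $u$, and let $T$ contain each vertex of $Y$ with probability $v$, all independently. For $F\subseteq E$ put
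\[
Q_F=\E_{S,T}\prod_{xy\in F}\Bigl(1-z\,(\one_S(x)-\alpha)(\one_T(y)-\beta)\Bigr)\in\mathbb Q[u,v,z].
\]
Expand $Q_E$ in the linearly independent polynomials $u^k(1-u)^{n-k}v^l(1-v)^{n-l}$, $0\le k,l\le n$. The coefficient at $(k,l)=(a,b)$ is $\binom na\binom nbP_{a,b}(z)$. So it suffices to compute $Q_E$ modulo $z^{m+1}$. Each $Q_F$ equals $1$ at $z=0$, so we may instead compute the formal power series $\log Q_E$ modulo $z^{m+1}$ and exponentiate.

By M\"obius inversion,
\[
\log Q_E=\sum_{F\subseteq E}L_F,\qquad\text{where}\quad L_F=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\log Q_{F'} .
\]
If each edge $e$ is given its own variable $z_e$ in place of $z$, then $L_F$ consists of those terms of $\log Q_F$ that contain every $z_e$ with $e\in F$. Hence $z^{|F|}$ divides $L_F$. Moreover, if $F$ splits into nonempty vertex-disjoint parts $F_1$ and $F_2$, then $\log Q_F=\log Q_{F_1}+\log Q_{F_2}$ has no such terms, and $L_F=0$. Only connected sets $F$ with $1\le|F|\le m$ remain.

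Each such $F$ is the edge set of a walk of length $2m$ starting in $X$: traverse every edge twice, then repeat an edge as needed. So these sets can be listed by going through $n\Delta^{2m}$ walks. Each $L_F$ involves at most $2^m$ polynomials $Q_{F'}$, and each $Q_{F'}$ is a sum over at most $4^m$ states of the endpoints of $F'$. Modulo $z^{m+1}$, all the series involved have degree at most $m$ in each of $u$ and $v$, and their coefficients have bit length polynomial in $n$ and $m$. The total time is $n^{O(1)}\Delta^{O(m)}$.
\end{proof}

\end{document}
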